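\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{MUPO-free Mushrooms: How many and how sticky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a zero measure set of stem widths $\rho$, the hat of a mushroom billiard contains no marginally unstable periodic orbits (MUPOs). We determine the size of this set and the stickiness of each of its members. Its Hausdorff dimension near any one of its points is given by a single continuous function of $\rho$, with values strictly between $\frac12$ and $1$. For a semicircular hat, the widths having no MUPO of order at most $Q$ have measure asymptotic to $2\pi/(3\ln Q)$. We then replace the stem by a hole and obtain the exact leading order of the survival probability $P(t)$ for every $\rho$. A MUPO-free mushroom obeys the predicted $t^{-2}$ law precisely when the rotation number at the edge of its regular island is badly approximable. Every lower decay exponent $\sigma\in[1,2]$ occurs near every MUPO-free width, on a set whose dimension is $2(1-1/\sigma)$ times that of the MUPO-free set there.
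\end{abstract}
\maketitle

\section{INTRODUCTION}

The shape of a billiard table decides whether the motion inside it is regular, chaotic or a mixture of the two. In the mixed case the border between the two kinds of motion is usually too intricate for exact calculation. Bunimovich's mushroom \cite{Bun01}, a circular hat standing on a narrower stem, is an exception: the border is a level set of the angular momentum. Chaotic orbits can nevertheless linger in the hat for a very long time. The main cause of this stickiness is the presence of marginally unstable periodic orbits (MUPOs). For almost every value of the ratio $\rho$ of stem radius to hat radius there are infinitely many families of them \cite{AMK05,Alt08}.

Dettmann and Georgiou \cite{DG11} discovered that MUPOs can be avoided altogether. They gave a sufficient condition in terms of the continued fraction of the rotation number $\xi$ of the border. They observed that the numbers involved form a set of measure zero, whose Hausdorff dimension tends to one as $\rho\to0$. For the semicircular hat they also found the supremum $1/\sqrt2$ of the MUPO-free widths, and the supremum $4/\sqrt{16+\pi^2}$ of the widths with irrational $\xi$ and finitely many MUPOs. Another characterization of the MUPO-free widths was given by Bunimovich \cite{Bun14}. To our knowledge, the dimension of this set away from $\rho=0$ has not been determined.

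Removing the MUPOs was expected in \cite{DG11} to improve the algebraic decay from $t^{-1}$ to $t^{-2}$. Dettmann \cite{Det17} examined this for the probability $P(t)$ of remaining in the hat. Assuming that $\xi$ has bounded partial quotients, he proved that $t^2P(t)$ oscillates between positive constants, and that it is asymptotically log-periodic when $\xi$ is quadratic. He left the other MUPO-free mushrooms open, and conjectured that the decay exponent can drop to $1$ when $\xi$ is sufficiently well approximable.

In this paper we settle both matters, for all widths and for hats of any angle. We first put the MUPO condition in a form with no remainder term (section II A). We then show that near each of its points the MUPO-free set has dimension exactly $D(K(\rho))$, where $K$ is the approximation constant of \cite{DG11} and $D$ is a continuous function defined by an explicit series (section II B). The same formula holds for mushrooms with finitely many MUPOs, whose dimension falls from $1$ to $\frac12$ and then jumps to $0$. The statement that the MUPO-free set has measure zero is sharpened to an asymptotic formula for the measure of the widths having no short MUPO (section II C).

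We next open the mushroom and find the leading order of $P(t)$ with no assumption on $\rho$ (sections III A and III B). In a MUPO-free hat, each convergent of $\xi$ on the regular side of the border acts for a limited time as though it were a MUPO. Hence the $t^{-2}$ law holds only under the assumption made in \cite{Det17}. We obtain the conjectured exponent $1$, and the dimension of the set of widths with any prescribed exponent (section III C). The scope of the results is discussed in section IV, and three technical calculations are placed in the appendices.

\section{CLOSED MUSHROOMS: THE MUPO-FREE SET}

\subsection{MUPOS AND ONE-SIDED APPROXIMATION}

\subsubsection{\textbf{The Hat as a Rotation}}

We work with the generalized mushroom of \cite{DG11}. Its hat is a circular sector of radius $1$ and half-angle $\gamma=\alpha\pi$, where $\alpha\in(0,1)$ is fixed; the usual mushroom has $\alpha=\frac12$. The opening into the stem consists of the points of the two straight sides within distance $\rho\in(0,1)$ of the centre. Throughout, fractions are in lowest terms, $|\cdot|$ is Lebesgue measure and $\dim$ is Hausdorff dimension. The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

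The distance $l$ from the centre to the line of motion is conserved in the hat. For $l\le\rho$ define $\omega,\xi,h\in[0,\xi_*]$, where $\xi_*=1/(2\alpha)$, by
\begin{equation}\label{def}
\rho=\cos\gamma\xi,\qquad l=\cos\gamma\omega=\rho\cos\gamma h .
\end{equation}
Unfold the hat across its straight sides, placing these at polar angles $2\gamma\mathbb{Z}$, and let $2\gamma x$ be the polar angle of the midpoint of a chord. Successive chords are related by the rotation $x\mapsto x\pm\omega$ of $\mathbb{R}/\mathbb{Z}$. A chord meets the opening when $x$ lies in the interval of length $h$ centred at $0$ (compare \cite{Dietz06,Det17}). The set of MUPOs is therefore
\begin{equation}\label{mupo}
\cS_\rho=\left\{\frac pq\in[\xi,\xi_*):\ h\Big(\frac pq\Big)<\frac1q\right\},
\end{equation}
which is condition (6) of \cite{DG11}. We call $q$ the order of the MUPO. Note that at fixed $\omega$ the hole size $h$ increases with $\rho$. We shall study the sets
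\begin{gather*}
\cF=\{\rho:\cS_\rho=\emptyset\},\qquad \cF_Q=\{\rho:\text{no MUPO has order}\le Q\},\\
\cG=\{\rho:\xi\notin\mathbb{Q},\ \cS_\rho\text{ is finite}\}.
\end{gather*}
A rational $\xi$ is itself a MUPO, so $\cF\subset\cG$. The map $\xi\mapsto\rho$ is a decreasing diffeomorphism, so dimensions may be computed in either variable.

Solving \eqref{def} for $\omega$ gives
\begin{equation}\label{y}
\omega-\xi=y(h)=\frac1\gamma\int_{\cos\gamma h}^1\frac{\rho\,\mathrm{d}v}{\sqrt{1-\rho^2v^2}},\qquad
y'(h)=\frac{\rho\sin\gamma h}{\sqrt{1-\rho^2+\rho^2\sin^2\gamma h}} .
\end{equation}
The derivative increases on $[0,\xi_*]$, so $h$ is a concave function of $\omega$. Moreover $y(h)\le Kh^2$ and $y'(h)=2Kh(1+\mathcal{O}(h^2))$, where
\begin{equation}\label{K}
K=K(\rho)=\frac{\gamma\rho}{2\sqrt{1-\rho^2}} .
\end{equation}
Putting $K_q=K_q(\rho)=q^2y(1/q)$, we obtain the exact criterion
\begin{equation}\label{crit}
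\frac pq\in\cS_\rho\quad\Longleftrightarrow\quad 0\le\frac pq-\xi<\frac{K_q}{q^2}.
\end{equation}
(If $1/q>\xi_*$, then $q=1$ and $\xi+y(1)<1$, so both sides are false.) By \eqref{y}, $K_q$ increases with $\rho$ and
\begin{equation}\label{Kq}
c\rho\le K_q\le K,\qquad K_q=K\big(1+\mathcal{O}(q^{-2})\big).
\end{equation}
Here $c$ depends only on $\alpha$, and the error is uniform for $\rho$ bounded away from $1$.

\subsubsection{\textbf{Continued Fractions}}

For the standard facts used below see \cite{Khinchin,IK}. Let $\xi=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_n/q_n$. Those lying above $\xi$ satisfy
\begin{equation}\label{lam}
\frac{p_{2i-1}}{q_{2i-1}}-\xi=\frac1{\lambda_i(\xi)\,q_{2i-1}^2},\qquad
\lambda_i(\xi)=a_{2i}+[0;a_{2i+1},a_{2i+2},\ldots]+[0;a_{2i-1},\ldots,a_1].
\end{equation}
Such a convergent is a MUPO exactly when $\lambda_i(\xi)>1/K_{q_{2i-1}}$. For $\rho\in\cG$ the $a_{2i}$ are therefore bounded, and the usual formula for the irrationality exponent of $\xi$ reduces to
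\begin{equation}\label{nu}
\nu(\xi)=1+\limsup_{n\to\infty}\frac{\ln q_{2n+1}}{\ln q_{2n}}\in[2,\infty].
\end{equation}

A \emph{word of length $n$} will mean a string $w=(a_1,\ldots,a_{2n})$ of $n$ pairs of positive integers. Let $q(w)$ be the denominator of $[0;w]$. Then
\begin{equation}\label{cont}
q(w)\ge2^n,\qquad q(u)q(v)\le q(uv)\le2q(u)q(v).
\end{equation}
The numbers whose expansion begins with $[a_0;w]$ form an interval of length at most $q(w)^{-2}$, called a cylinder. For a word we set
\[
\lambda_i(w)=a_{2i}+[0;a_{2i+1},\ldots,a_{2n}]+[0;a_{2i-1},\ldots,a_2],\qquad 1\le i\le n,
\]
an empty continued fraction being zero. We call $w$ \emph{$K$-admissible} if every $\lambda_i(w)\le1/K$. Both fractions here have an even number of terms, so $\lambda_i$ can only grow when pairs are added at either end. In particular, a string of consecutive pairs taken from an admissible word is admissible.

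\subsection{DIMENSION OF THE MUPO-FREE SET}

\subsubsection{\textbf{The Dimension Function}}

For $0<K<1$ let $Z_n(K,s)$ be the sum of $q(w)^{-2s}$ over the $K$-admissible words of length $n$, and define
\begin{equation}\label{D}
D(K)=\inf\Big\{s:\ \sum_{n\ge1}Z_n(K,s)<\infty\Big\}.
\end{equation}

\begin{theorem}\label{tD}
The function $D$ is continuous and non-increasing on $(0,1)$, and $\frac12<D<1$. Moreover,
\begin{equation}\label{ends}
1-D(K)\sim\frac{3K}{\pi^2}\quad(K\to0),\qquad
D(K)-\frac12\sim\frac{\ln\ln\frac1{1-K}}{2\ln\frac1{1-K}}\quad(K\to1).
\end{equation}
\end{theorem}

Monotonicity is clear. The two limits are derived in Appendices A and B, and together with monotonicity they give $\frac12<D<1$. For continuity we follow the plan of Moreira \cite{Mor18} for the two-sided Lagrange spectrum: submultiplicativity in one direction, and approximation by a full shift in the other.

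The sum $Z_1$ is finite exactly when $s>\frac12$, and $Z_{n+k}\le Z_nZ_k$ by \eqref{cont}. For $s>\frac12$ the series in \eqref{D} thus converges if and only if some $Z_n<1$. Given $s>D(K)$, choose $n$ with $Z_n(K,s)<1$. By dominated convergence $Z_n(K'',s)\to Z_n(K,s)$ as $K''\uparrow K$, so $D(K'')\le s$ for $K''$ close to $K$. This is continuity from the left. Continuity from the right comes from the next lemma, which is also our main tool for building mushrooms.

\begin{lemma}\label{glue}
Let $0<K<1$ and $\frac12<s<D(K)$. There are $K'\in(K,1)$, an integer $M\ge5$ and a finite set $\cW$ of words of equal length, each starting with an entry at least $M$, such that
\begin{equation}\label{Wsum}
\sum_{v\in\cW}(2q(v))^{-2s}\ge1
\end{equation}
and the following holds. Call a word a \emph{block} if it lies in $\cW$ or equals $(A,1)$ with $A\ge M$. If $x=[a_0;u,v_1,v_2,\ldots]$, where $u$ is any word of length $j$ and the $v_k$ are blocks, then $\lambda_i(x)\le1/K'$ for all $i>j$.
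\end{lemma}

\begin{proof}
Fix $M\ge5$ with $1+2/M<1/K$. To a $K$-admissible word $w=(a_1,\ldots,a_{2n})$ with $n\ge3$ associate
\[
w^*=(a_3+M,\ a_4,\ldots,a_{2n-2},\ a_{2n-1}+M,\ 1).
\]
The word $w$ is determined by $w^*$, the pair $(a_1,a_2)$ and the entry $a_{2n}\le1/K$. Also $q(w)\ge(1+M)^{-2}q(a_1,a_2)\,q(w^*)$. Summing over the distinct $w^*$ gives
\[
Z_n(K,s)\le K^{-1}(1+M)^{4s}Z_1(K,s)\sum_{w^*}q(w^*)^{-2s}.
\]
For $s<s_1<D(K)$ we have $Z_n(K,s)\ge4^{n(s_1-s)}Z_n(K,s_1)\ge4^{n(s_1-s)}$. So for large $n$ some finite set $\cW$ of the words $w^*$ satisfies \eqref{Wsum}.

Suppose that $w^*\in\cW$ occurs in $x$ and that $2\le i\le n-1$. Whatever surrounds $w^*$, the value of $\lambda$ at the entry $a_{2i}$ is at most
\[
a_{2i}+[0;a_{2i+1},\ldots,a_{2n-1}+M]+[0;a_{2i-1},\ldots,a_3+M].
\]
This is strictly less than $\lambda_i(w)\le1/K$. Indeed, both fractions have an odd number of terms, and $M$ exceeds $1/a_{2n}$ and $1/a_2$. Every other even position after $u$ holds a $1$ between two entries at least $M$, and there $\lambda\le1+2/M$. Take $1/K'$ to be the largest of these finitely many bounds.
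\end{proof}

All concatenations of words of $\cW$ are $K'$-admissible. By \eqref{cont} and \eqref{Wsum}, $Z_n(K',s)\ge1$ for infinitely many $n$, so $D(K')\ge s$. This completes the proof of Theorem \ref{tD}.

\subsubsection{\textbf{Local Dimension}}

We can now state the main result on closed mushrooms. Let $\rho_c=2/\sqrt{4+\gamma^2}$ be the width at which $K=1$.

\begin{theorem}\label{tdim}
The set $\cG$ is a dense subset of $(0,\rho_c)$. Let $\rho_0\in\cG$, let $J=(\rho_0,\rho_1)$ with $\rho_0<\rho_1\le1$, and put $d_0=D(K(\rho_0))$.

(a) Both $\cG\cap J$ and its subset $E=\{\rho\in\cG\cap J:\cS_\rho=\cS_{\rho_0}\}$ have dimension $d_0$. In particular,
\begin{equation}\label{main}
\dim(\cF\cap J)=D(K(\rho_0))\qquad\text{for every }\rho_0\in\cF .
\end{equation}

(b) For each $\nu\in[2,\infty]$ the set $\{\rho\in E:\nu(\xi)=\nu\}$ is non-empty and has dimension $2d_0/\nu$.

(c) If $\rho_0\in\cF$, then $|\cF_Q\cap J|=Q^{-2(1-d_0)+o(1)}$ as $Q\to\infty$.
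\end{theorem}

By continuity of $D$, any open interval $I$ that meets $\cF$ has $\dim(\cF\cap I)=D(K(\inf(\cF\cap I)))$, with $D(0)=1$. No MUPO-free mushroom is therefore isolated, and every interval containing one contains a set of them of dimension greater than $\frac12$.

The inclusion $\cG\subset(0,\rho_c)$ is essentially that of \cite{DG11}, now with the endpoint excluded. If $K\ge1$ then $1/K_q\le1+\mathcal{O}(q^{-2})$, whereas $\lambda_i(\xi)>1+1/q_{2i-1}$. So all but finitely many odd convergents are MUPOs.

The difficulty in the rest of the theorem is that \eqref{crit} is an infinite family of conditions which move with $\rho$, and $\rho_0$ may avoid some of them with no room to spare. We overcome this by always widening the stem.

\begin{lemma}\label{graft}
Let $\rho_0<\rho_c$ have irrational rotation number $\xi_0=[a_0;a_1,\ldots]$, let $\rho_1>\rho_0$, and apply Lemma \ref{glue} with $K=K(\rho_0)$. If $j$ is large enough, then for every sequence of blocks $v_k$ the number
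\begin{equation}\label{x}
x=[a_0;a_1,\ldots,a_{2j},\ a_{2j+1}+M,\ 1,\ v_1,v_2,\ldots]
\end{equation}
gives a width $\rho=\cos\gamma x\in\cG\cap(\rho_0,\rho_1)$. If $\rho_0\in\cG$, then also $\cS_\rho=\cS_{\rho_0}$.
\end{lemma}

\begin{proof}
We have $0<\xi_0-x\le4^{-j}$. So for large $j$, $\rho\in(\rho_0,\rho_1)$ and $K(\rho)<K'$. We first show that
\begin{equation}\label{want}
q^2\Big(\frac pq-x\Big)\ge K'\qquad\text{whenever }x<\frac pq<\xi_0 .
\end{equation}
Let $p_n/q_n$ be the convergents of $x$, and consider the intermediate fractions
\[
r_{i,k}=\frac{p_{2i-1}+kp_{2i}}{q_{2i-1}+kq_{2i}},\qquad i\ge j,\quad 0\le k\le a_{2i+1}(x).
\]
The last fraction with index $i$ is $r_{i+1,0}$. Starting from $r_{j,1}>\xi_0$, they decrease to $x$, and consecutive ones are Farey neighbours. A fraction strictly between two neighbours has a larger denominator than either. It is thus enough to prove \eqref{want} for the $r_{j,k}$ with $k\ge2$ and the $r_{i,k}$ with $i>j$ (see \cite{HT19} for such one-sided approximations).

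With $\beta=q_{2i-1}/q_{2i}$ and $\zeta=[a_{2i+1}(x);a_{2i+2}(x),\ldots]$, the left side of \eqref{want} at $r_{i,k}$ is
\[
\frac{(k+\beta)(\zeta-k)}{\zeta+\beta}.
\]
This is concave in $k$, so only the extreme values of $k$ matter. At $k=a_{2i+1}(x)$ it equals $1/\lambda_{i+1}(x)\ge K'$. At $k=0$, with $i>j$, it equals $1/\lambda_i(x)\ge K'$. At $k=2$, with $i=j$, it is at least $2(\zeta-2)/(\zeta+1)\ge1$, because $\zeta\ge5$. This proves \eqref{want}.

By \eqref{crit} and \eqref{Kq}, every MUPO of $\rho$ therefore exceeds $\xi_0$. Its order satisfies $q^2<K'/(\xi_0-x)$, so $\rho\in\cG$. For $p/q>\xi_0$ the hole $h(p/q)$ is larger at $\rho$ than at $\rho_0$, so $\cS_\rho\subset\cS_{\rho_0}$. If $\cS_{\rho_0}$ is finite, its finitely many strict inequalities in \eqref{mupo} persist for large $j$, and the two sets agree.
\end{proof}

In particular $\cG$ is dense in $(0,\rho_c)$. We prove (a), (b) and (c) together.

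\subsubsection{\textbf{Upper Bounds}}

Fix $d_0<s<1$. By Theorem \ref{tD} there is $K''<K(\rho_0)$ with $D(K'')<s$. Let $j$ be so large that $K_q(\rho_0)\ge K''$ for $q\ge2^j$. Let $\cU_j$ be the set of words $uv$, where $u$ has length at most $j$ and $v$ is $K''$-admissible; either may be empty. By \eqref{cont},
\begin{equation}\label{Usum}
\sum_{w\in\cU_j}q(w)^{-2s}<\infty .
\end{equation}
Suppose that $\rho>\rho_0$ and that none of the convergents $p_{2i-1}/q_{2i-1}$ with $j<i\le n$ is a MUPO. Since $K_q$ increases with $\rho$, \eqref{lam} shows that $(a_1,\ldots,a_{2n})\in\cU_j$. Note also that $a_0$ takes only finitely many values.

For $\rho\in\cG\cap J$, all the initial words of $\xi$ thus lie in a single $\cU_j$. If $\nu'=2$ or $2<\nu'<\nu(\xi)$, then $0<\xi-[a_0;w]<q(w)^{-\nu'}$ for infinitely many of these words $w$. By \eqref{Usum}, for each $j$ the numbers with this property form a set of dimension at most $2s/\nu'$. This gives the upper bounds in (a) and (b).

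For $\rho\in\cF_Q\cap J$ with $\xi$ irrational, let $n\ge0$ be least with $q_{2n+1}>Q$. Then $w=(a_1,\ldots,a_{2n})\in\cU_j$, and
\[
0<\xi-[a_0;w]<\frac1{q_{2n}q_{2n+1}}\le q(w)^{-2s}Q^{2s-2},
\]
because $q_{2n+1}\ge q_{2n}^{2s-1}Q^{2-2s}$. Summing over $w$ gives $|\cF_Q\cap J|\le CQ^{2s-2}$, the upper bound in (c).

\subsubsection{\textbf{Lower Bounds}}

Fix $\frac12<s'<s<d_0$ and $2\le\nu<\infty$, and put $d=2s'/\nu$. We choose the blocks in \eqref{x} at random, inserting rare large entries as in Jarn\'{\i}k's theorem \cite{Jar29}. By Lemma \ref{graft} every outcome gives a point of $E$. Let $\mu$ be the law of $x$. For the word $w$ built so far, write $q=q(w)$ and let $\mu(w)$ be its probability.

An \emph{ordinary step} appends $v\in\cW$ with probability proportional to $(2q(v))^{-2s}$. By \eqref{cont} and \eqref{Wsum}, it does not increase $\mu(w)q^{2s}$, and it multiplies $\mu(w)q^{2s'}$ by at most $4^{s'-s}<1$. A \emph{special step} appends $(A,1)$, with $A$ uniform among the integers of $[B,2B)$, where $B=M\lceil q^{\nu-2}\rceil$.

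If $\nu=2$ we take only ordinary steps. Otherwise we take infinitely many special steps, each preceded by enough ordinary steps to ensure that
\[
\mu(w)\le q^{-2s'}=q^{-\nu d}
\]
for each of the finitely many words $w$ then possible. By \eqref{nu}, every outcome has $\nu(x)=\nu$. A special step divides $\mu(w)$ by $B$ and multiplies $q$ by at most $4B$. Since $Bq^2\asymp q^\nu$ and $d<1$, it follows that $\mu(w)\le Cq^{-2d}$ at every stage.

We claim that $\mu(U)\le C|U|^d$ for every interval $U$. As $\mu$ has no atoms, we may assume that $U$ contains at least two outcomes. Let $w$ be the last stage shared by all the outcomes in $U$. The map from the tail $[0;\ldots]$ following $w$ to the number $x$ has derivative at least $1/(4q^2)$.

Suppose that the next step is ordinary. The compact intervals $\{[0;v,\zeta]:M\le\zeta\le\infty\}$, $v\in\cW$, are disjoint, and the tails meet at least two of them. Hence $|U|\ge cq^{-2}$, and $\mu(U)\le\mu(w)\le C|U|^d$.

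Suppose that it is special, and that $k\ge2$ values of $A$ occur in $U$. The tail lies in $[1/(A+1),1/(A+\frac12)]$, so $|U|\ge ck/(Bq)^2\ge cq^{-\nu}k/B$. As $k\le B$,
\[
\mu(U)\le q^{-\nu d}\,\frac kB\le\Big(q^{-\nu}\frac kB\Big)^d\le C|U|^d .
\]

This proves the claim. The mass distribution principle \cite{Falconer} gives the lower bounds in (a) and (b) on letting $s'\to d_0$. Points with $\nu=\infty$ are obtained from blocks $(A,1)$ with $A$ growing fast enough.

For (c), take $\nu=2$ and let $X$ be the compact set of outcomes. Its points have uniformly bounded partial quotients. So there is $c>0$ such that, for $x\in X$, the interval $[x-cQ^{-2},x]$ contains no fraction with denominator at most $Q$. A fraction above $x$ is not a MUPO at $x$, and cannot become one when the stem is widened. For large $Q$ the whole interval therefore corresponds to widths in $\cF_Q\cap J$. By the claim, a maximal $cQ^{-2}$-separated subset of $X$ has at least $c'Q^{2s'}$ points. Thus $|\cF_Q\cap J|\ge c''Q^{2s'-2}$, and Theorem \ref{tdim} is proved.

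\subsection{MUSHROOMS WITH NARROW STEMS}

The power in Theorem \ref{tdim}(c) tends to zero with $\rho_0$. The total measure of $\cF_Q$ is consequently dominated by narrow stems, and decays only logarithmically.

\begin{theorem}\label{tmeas}
As $Q\to\infty$,
\begin{equation}\label{meas}
|\cF_Q|\sim\frac{\pi}{3\alpha\ln Q}.
\end{equation}
\end{theorem}

We need two facts. First, $\int_0^{\xi_*}q_{2n}^{1/2}\,\mathrm{d}\xi\le C\big(\sum_{a,b\ge1}(ab)^{-3/2}\big)^n$ by \eqref{cont}. Hence there is $C_0$ with
\begin{equation}\label{growth}
|\{\xi\in(0,\xi_*):q_{2n}>e^{C_0n}\}|\le Ce^{-n}.
\end{equation}
Second, in a cylinder given by a word of length $k$, let $\Pi(m,n)$ be the proportion of points with $a_{2i}\le m$ for $k<i\le k+n$. We show in Appendix A that, uniformly over all cylinders,
\begin{equation}\label{Pi}
\Pi(m,n)\le e^{-cn/m},\qquad \Pi(m,n)=e^{-n/(m\ln2)}+o(1)\quad(m\asymp n\to\infty).
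\end{equation}

\begin{proof}[Proof of Theorem \ref{tmeas}]
Put $\Lambda=\ln Q$ and $k=\lceil\sqrt\Lambda\rceil$. We divide the $\xi$ axis into the cylinders of words of length $k$. These have size at most $4^{-k}=o(1/\Lambda)$.

\emph{Wide stems.} Let $n=\lfloor\Lambda/C_0\rfloor$ and $r\ge1/\Lambda$. If $\rho\in\cF_Q\cap[r,2r]$ and $q_{2n}\le Q$, then $a_{2i}\le C/r$ for all $i\le n$, by \eqref{Kq} and \eqref{lam}. So \eqref{growth} and \eqref{Pi} give
\[
|\cF_Q\cap[r,2r]|\le Cre^{-cr\Lambda}+Ce^{-n}.
\]
Summing over $r=2^jB/\Lambda<1$, we see that $\limsup_Q\Lambda\,|\cF_Q\cap[B/\Lambda,1)|$ tends to $0$ as $B\to\infty$.

\emph{Narrow stems.} Fix $0<u<v$ and $0<\delta<1$, and let $I=[u/\Lambda,v/\Lambda]$. On $I$ we have $K\sim\gamma\rho/2$ and $|\mathrm{d}\rho/\mathrm{d}\xi|\to\gamma$. Put $Q_0=e^{C_0k}$. We discard three subsets of $I$, each of measure $o(1/\Lambda)$.

The first consists of the widths with a MUPO of order at most $Q_0$. For $p/q$ to be a MUPO we need $\rho\cos(\gamma/q)<\cos(\gamma p/q)\le\rho$, which confines $\rho\in I$ to an interval of length $C/(\Lambda q^2)$. We also need $0<\xi_*-p/q\le C/\Lambda$. This leaves at most $1+Cq/\Lambda$ values of $p$, and none for $q$ below some $q_*$ that tends to infinity with $Q$. The total measure is at most $C\Lambda^{-1}(1/q_*+\Lambda^{-1}\ln Q_0)=o(1/\Lambda)$.

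The second is the set where $q_{2k}>Q_0$, which is small by \eqref{growth}. The third is the set of remaining widths for which
\[
q_{2(k+n_-)}\le Q<q_{2(k+n_+)},\qquad n_\pm=\Big\lfloor(1\pm\delta)\frac{6\ln2}{\pi^2}\Lambda\Big\rfloor,
\]
fails. By L\'evy's theorem \cite{IK}, $n^{-1}\ln q_{2n}\to\pi^2/(6\ln2)$ almost everywhere. We apply this to the tail $[0;a_{2k+1},\ldots]$, whose density on each cylinder is at most $2$. Since $\ln Q_0=o(\Lambda)$, \eqref{cont} shows that the third set is a proportion $o(1)$ of $I$.

Consider a width that has not been discarded, with $Q$ large. If it lies in $\cF_Q$, then \eqref{Kq} and \eqref{lam} give
\[
a_{2i}\le(1+\delta)\frac{2\Lambda}{\gamma u}\qquad\text{for }k<i\le k+n_- .
\]
Conversely, suppose that $a_{2i}\le(1-\delta)2\Lambda/(\gamma v)$ for $k<i\le k+n_+$. As $K<\frac12$, Legendre's theorem shows that a MUPO of order in $(Q_0,Q]$ would be a convergent $p_{2i-1}/q_{2i-1}$ with $i$ in this range. But $\lambda_i\le a_{2i}+2\le1/K$, so there is none, and the width lies in $\cF_Q$.

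Now apply \eqref{Pi} and let $\delta\to0$. Every limit point of $|\cF_Q\cap I|/|I|$ lies between $e^{-3\alpha v/\pi}$ and $e^{-3\alpha u/\pi}$. The widths below $u/\Lambda$ have measure $u/\Lambda$, so Riemann sums give
\[
\Lambda|\cF_Q|\to\int_0^\infty e^{-3\alpha u/\pi}\,\mathrm{d}u=\frac\pi{3\alpha}.\qedhere
\]
\end{proof}

\section{OPEN MUSHROOMS: ESCAPE FROM THE HAT}

Having found how many mushrooms are MUPO-free, we ask how sticky they are. As in \cite{Det17} and in section III A of \cite{DG11}, a particle escapes when it enters the stem. It has unit speed, and starts from the uniform (Liouville) distribution on the states in the hat with $l<\rho$. Let $P(t)$ be the probability that it has not escaped by time $t$. In this section constants may depend on $\rho$, and $z_+=\max(z,0)$.

Liouville measure is uniform in $l$, in $x$ and in the position along the chord. The length of a chord and the probability density of $\omega\in(\xi,\xi_*)$ are therefore
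\[
\tau(\omega)=2\sin\gamma\omega,\qquad W(\omega)=\frac{2\gamma\sin^2\gamma\omega}{\arcsin\rho+\rho\sqrt{1-\rho^2}} .
\]
We shall also need the function
\begin{equation}\label{phi}
\varphi(\eta,m)=\frac{\eta^3V^2(3-V)}6,\qquad V=\frac2{1+\sqrt{(1-4Km\eta)_+}} .
\end{equation}

\begin{theorem}\label{tP}
(a) For every $\rho\in(0,1)$,
\begin{equation}\label{Pa}
\lim_{t\to\infty}tP(t)=\sum_{p/q\in\cS_\rho}W\Big(\frac pq\Big)\tau\Big(\frac pq\Big)\frac{\big(1-qh(p/q)\big)^2}{q}<\infty,
\end{equation}
where a term with $p/q=\xi$ is to be halved.

(b) Let $\rho\in\cF$ and $N=\lfloor t/\tau(\xi)\rfloor$. Let $p/q<\xi<p'/q'$ be the nearest fractions to $\xi$ with denominators at most $N$, and put $\eta=q\xi-p$ and $\eta'=p'-q'\xi$. Then, as $t\to\infty$,
\begin{equation}\label{Pb}
P(t)\sim KW(\xi)\Big[(N-q)\varphi(\eta,q)+(N-q')\varphi(\eta',-q')+(q+q'-N)\varphi(\eta+\eta',q-q')\Big].
\end{equation}
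In terms of the convergents of $\xi$,
\begin{equation}\label{Psi}
P(t)\asymp\Psi(N):=\frac1{N^2}+\frac1N\sum_{n\ge0}\frac1{q_{2n}}\Big(1-\frac N{q_{2n+1}}\Big)_+^2 .
\end{equation}
\end{theorem}

Part (a) is the $1/t$ law of \cite{DG11}, written for the present initial distribution. We include a short proof so that every $\rho$ is covered. Part (b) is new. Comparing \eqref{Psi} with \eqref{Pa}, we see that the periodic orbit $p_{2n}/q_{2n}$, which lies inside the regular island, imitates a MUPO for about $q_{2n+1}$ collisions.

Let $S_N(\omega)$ be the measure of the set of $x$ whose first $N$ positions under the rotation miss the hole. A trajectory of duration $t$ contains at least $\lfloor t/\tau\rfloor-1$ whole chords and meets at most $\lfloor t/\tau\rfloor+2$. Hence
\begin{equation}\label{sand}
\int_\xi^{\xi_*}S_{\lfloor t/\tau(\omega)\rfloor+2}(\omega)W(\omega)\,\mathrm{d}\omega\le P(t)\le\int_\xi^{\xi_*}S_{\lfloor t/\tau(\omega)\rfloor-1}(\omega)W(\omega)\,\mathrm{d}\omega .
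\end{equation}
Both indices are at least $N_0=\lfloor t/2\rfloor-1$.

Now $S_N$ is the sum of $(G-h)_+$ over the gaps $G$ between $N$ consecutive points of an orbit. Let $\omega$ lie between consecutive Farey fractions $p/q<p'/q'$ of order $N$, and put $\delta=q\omega-p$ and $\delta'=p'-q'\omega$. The three gap theorem \cite{Slater67} states that the gaps are $\delta$, $\delta'$ and $\delta+\delta'$, with multiplicities $N-q$, $N-q'$ and $q+q'-N\ge1$. Thus
\begin{equation}\label{three}
S_N(\omega)=(N-q)(\delta-h)_++(N-q')(\delta'-h)_++(q+q'-N)(\delta+\delta'-h)_+ .
\end{equation}
The largest gap $\delta+\delta'$ varies linearly from $1/q$ at $p/q$ to $1/q'$ at $p'/q'$.

\subsection{STICKY ORBITS}

To prove (a), assign each irrational $\omega$ to the endpoint of its Farey interval of order $N_0$ that has the smaller denominator. Call this endpoint $p/q$. Then $|\omega-p/q|\le\min\{q^{-2},2/(qN_0)\}$, so the $\omega$ assigned to $p/q$ contribute at most $C/(qt)$ to either side of \eqref{sand}.

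If $S_{N_0}(\omega)>0$ then $h<1/q$. This gives $\omega-\xi\le K/q^2$, and so $|p/q-\xi|\le(K+1)/q^2$. Fractions with denominators in $[R,2R]$ are at least $1/(4R^2)$ apart, so boundedly many of them satisfy this inequality. The sum of $1/q$ over all fractions that can contribute is therefore finite. By dominated convergence we may take the limit for one fraction at a time.

Fix $p/q$, which we may take in $[\xi,\xi_*]$, and write $\omega=p/q+u/t$. For large $t$ the assigned values of $u$ are bounded and include those with $|u|\le2/q$. The $t/\tau+\mathcal{O}(1)$ orbit points form $q$ equally spaced clusters, each of length $|u|/\tau+o(1)$. The spacing within a cluster is $\mathcal{O}(1/t)$. This is eventually smaller than $h$, even when $p/q=\xi$, since then $h\asymp\sqrt{u/t}$. So the survival probability at $\omega$ tends to $(1-qh-q|u|/\tau)_+$, with $h$ and $\tau$ evaluated at $p/q$.

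The integral of this limit over $u$ is $\tau(1-qh)_+^2/q$, which vanishes unless $p/q$ is a MUPO. When $p/q=\xi$ only $u>0$ occurs. This proves \eqref{Pa}.

\subsection{STICKY BORDER}

Now let $\rho\in\cF$ and put $I_N=\int_\xi^{\xi_*}S_N\,\mathrm{d}\omega$, with $N$ large. We claim that only one Farey interval contributes. At each Farey fraction in $(\xi,\xi_*)$ the hole is at least as large as the largest gap, since otherwise that fraction would be a MUPO. The same holds at $\omega=\xi_*$, where $h=\xi_*>\frac12$. Between these points the largest gap is linear and $h$ is concave, so $S_N$ vanishes there. (Concavity is used in a similar way in \cite{Det17}.)

With the notation of Theorem \ref{tP}(b), $S_N$ is thus supported on $[\xi,p'/q']$, an interval of length at most $1/N$. The three terms of \eqref{three} are integrated over this interval in Appendix C. The result is
\begin{equation}\label{IN}
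I_N\sim K\big[(N-q)\varphi(\eta,q)+(N-q')\varphi(\eta',-q')+(q+q'-N)\varphi(\eta+\eta',q-q')\big].
\end{equation}

We next show that $I_N\asymp\Psi(N)$. Since $S_N\ge1-Nh$, we always have $I_N\ge\frac12y(1/(2N))\ge cN^{-2}$. We also have $q'\eta+q\eta'=1$, and $\eta'\ge c/q'$ because $p'/q'$ is not a MUPO. Hence $q\le Cq'$. As $q+q'>N$, it follows that
\[
q'\asymp N,\qquad \eta\le C/N,\qquad \eta'\ge c/N .
\]
In $\Psi(N)$ the terms with $q_{2n}>N$ contribute $\mathcal{O}(N^{-2})$. Any other non-zero term has $q_{2n}\le N<q_{2n+1}$, and then $p_{2n}/q_{2n}=p/q$.

If $q\ge N/4$, then $\eta'\le4/N$. Since $\varphi(\eta,m)\le\eta^3$, both $I_N$ and $\Psi(N)$ are of order $N^{-2}$.

If $q<N/4$, then $q'>3N/4$, and $p/q$ is a convergent $p_{2n}/q_{2n}$ by Legendre's theorem. The first term of \eqref{IN} is $\mathcal{O}(N^{-2})$. For $m<0$ we have $\varphi(\eta,m)\asymp\eta^3/(1+|m|\eta)$. So in the other two terms $\varphi\asymp\eta'^2/N$, and their multiplicities add up to $q$. Therefore
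\[
I_N\asymp\frac1{N^2}+\frac{(q\eta')^2}{qN}.
\]
Now $q'=N+\mathcal{O}(q)$ and $q_{2n+1}<1/\eta<q_{2n+1}+q$. As $1/\eta\ge q'$, we get $q_{2n+1}>N/2$ and
\[
0\le q\eta'=1-q'\eta=\Big(1-\frac N{q_{2n+1}}\Big)_++\mathcal{O}\Big(\frac qN\Big).
\]
The square of the error, divided by $qN$, is $\mathcal{O}(N^{-2})$. So $I_N\asymp\Psi(N)$ in this case too.

It remains to return to continuous time. The difference $S_N-S_{N+1}$ is the measure of the points that first hit the hole at step $N$. It is non-increasing in $N$, because the rotation preserves measure. Thus $I_N$ is convex in $N$. Take $k=\lfloor\sqrt N\rfloor$. The inequality
\[
\Big(1-\frac{N-k}{q_{2n+1}}\Big)_+^2\le2\Big(1-\frac N{q_{2n+1}}\Big)_+^2+\frac{2k^2}{(N-k)^2}
\]
and the convergence of $\sum1/q_{2n}$ give $\Psi(N-k)\le C\Psi(N)$. Hence
\[
0\le I_N-I_{N+1}\le\frac{I_{N-k}}k\le\frac{CI_N}k ,
\]
and so $I_{N+1}\sim I_N$. The integrands in \eqref{sand} vanish unless $\omega-\xi\le1/N_0$. In that range $t/\tau(\omega)=N+\mathcal{O}(1)$ and $W(\omega)\sim W(\xi)$. We conclude that $P(t)\sim W(\xi)I_N$, which proves Theorem \ref{tP}(b).

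\subsection{THE RANGE OF EXPONENTS}

Theorems \ref{tdim} and \ref{tP} together describe the stickiness of all MUPO-free mushrooms. Define the lower decay exponent by
\[
\sigma(\rho)=\liminf_{t\to\infty}\frac{-\ln P(t)}{\ln t}.
\]

\begin{theorem}\label{texp}
(a) For every $\rho\in\cF$ we have $0<\liminf_{t\to\infty}t^2P(t)<\infty$. The function $t^2P(t)$ is bounded if and only if $\xi$ has bounded partial quotients. Moreover,
\begin{equation}\label{sigma}
\sigma(\rho)=1+\frac1{\nu(\xi)-1}.
\end{equation}

(b) For every open interval $I$ meeting $\cF$ and every $\sigma\in[1,2]$, the set $\{\rho\in\cF\cap I:\sigma(\rho)=\sigma\}$ is non-empty and has dimension
\[
2\Big(1-\frac1\sigma\Big)\dim(\cF\cap I).
\]

(c) Let $\epsilon(t)>0$ tend to zero, however slowly. Then $\limsup_{t\to\infty}tP(t)/\epsilon(t)=\infty$ for all $\rho$ in a dense $G_\delta$ subset of $\cF$.
\end{theorem}

\begin{proof}
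If $n$ is least with $q_{2n+1}>N$, then, since $q_{2i+2}\ge2q_{2i}$,
\[
\frac1{N^2}\le\Psi(N)\le\frac1{N^2}+\frac2{Nq_{2n}} .
\]
At $N=q_{2n-1}$ the upper bound is at most $3/N^2$. On the other hand,
\begin{equation}\label{peak}
\Psi(N)\ge\frac1{4Nq_{2n}}\qquad\text{at }N=\lfloor q_{2n+1}/2\rfloor .
\end{equation}
So $N^2\Psi(N)$ is bounded exactly when $q_{2n+1}/q_{2n}$ is, and $\sigma(\rho)=1+\liminf\ln q_{2n}/\ln q_{2n+1}$. The $a_{2i}$ are bounded for $\rho\in\cF$, so (a) follows from \eqref{Psi} and \eqref{nu}.

By \eqref{sigma}, $2/\nu=2(1-1/\sigma)$. Part (b) follows from Theorem \ref{tdim}, applied to a sequence of points $\rho_0\in\cF\cap I$ tending to $\inf(\cF\cap I)$.

For (c), note that the complement of $\cF$ is a countable union of intervals. So $\cF$ is a $G_\delta$ set, and hence a Baire space. Let $O_k$ be the set of $\rho\in\cF$ for which some $n\ge k$ satisfies
\[
n\,q_{2n}\sup\big\{\epsilon(t):t\ge\sqrt{q_{2n+1}}\big\}<1 .
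\]
This set is open in $\cF$. It is dense by Lemma \ref{graft}, in which we may use a block $(A,1)$ with $A$ as large as we please. For $\rho\in\bigcap_kO_k$, \eqref{peak} gives, for infinitely many $n$, a time $t\asymp q_{2n+1}$ at which $tP(t)\ge c/q_{2n}\ge cn\,\epsilon(t)$.
\end{proof}

Thus the bound $P(t)=o(1/t)$ from \eqref{Pa} is the best that holds for all MUPO-free mushrooms. Formula \eqref{sigma} also settles the conjecture on Liouville mushrooms in \cite[Conjecture 1.3]{Det17}: the lower exponent equals $1$ precisely when $\xi$ is a Liouville number. In the arXiv version that conjecture is written with an upper limit of $-\ln P(t)/\ln t$. By (a) the upper limit always equals $2$, so the conjectured behaviour has to be read as a statement about the lower limit.

\section{CONCLUSIONS}

The MUPO-free widths form a set with no isolated points, whose local dimension at every point is $D(K(\rho))$. The same function controls how quickly widths are eliminated as longer MUPOs are taken into account, and how many of the remaining widths have each decay exponent. For the semicircular hat this dimension is never less than $0.69$ (Appendix B), even next to the supremum $1/\sqrt2$. For mushrooms with finitely many MUPOs it tends to $\frac12$ as $\rho\uparrow\rho_c$, and from $\rho_c$ onwards only rational rotation numbers remain. A similar jump has recently been found for the Gauss map with a hole \cite{LL26}.

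Removing the MUPOs always makes $tP(t)$ tend to zero, but it guarantees nothing more. To obtain decay of order $t^{-2}$ one must also keep the border away from the periodic orbits on its regular side.

Our survival probability counts entry into the stem as escape. For a smaller hole placed in the stem, $P(t)$ is, up to a constant factor, a lower bound for survival in the chaotic component. The failure of the $t^{-2}$ law and Theorem \ref{texp}(c) therefore hold for any such hole. Matching upper bounds would require control of the returns from the stem to the hat, which we have not studied.

\appendix

\section{Bounded even partial quotients}

We prove \eqref{Pi} and the first limit in \eqref{ends}. These are one-sided versions of theorems of Galambos \cite{Gal72} and Hensley \cite{Hen92}, and we use the perturbation method of the latter. On Lipschitz functions on $[0,1]$ define, for $1\le m\le\infty$,
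\[
\cL_{m,s}f(x)=\sum_{a\ge1}\ \sum_{1\le b\le m}\big(a(b+x)+1\big)^{-2s}f\Big(\frac{b+x}{a(b+x)+1}\Big).
\]
These operators are analytic in $s$ for $\mathrm{Re}\,s>\frac12$. Near $s=1$, termwise estimates give $\|\cL_{m,s}-\cL_{\infty,s}\|=\mathcal{O}(m^{1-2\mathrm{Re}\,s})$.

The operator $\cL_{\infty,1}$ is the square of the transfer operator of the Gauss map. By the Gauss--Kuzmin--L\'evy theorem \cite{IK}, it has the simple eigenvalue $1$, with projection $f\mapsto g\int f$, where $g(x)=1/((1+x)\ln2)$. The rest of its spectrum lies in a disc of radius less than $1$.

Perturbation theory for a simple isolated eigenvalue \cite{Kato} now applies for large $m$ and for $s$ in a fixed complex neighbourhood of $1$. It gives
\begin{equation}\label{spec}
\cL_{m,s}^n=\theta_m(s)^n\mathcal{P}_{m,s}+\mathcal{O}(\kappa^n),\qquad\kappa<1,
\end{equation}
uniformly, where $\mathcal{P}_{m,s}$ is a projection of rank one. Both $\theta_m$ and $\mathcal{P}_{m,s}$ are analytic in $s$ and converge uniformly as $m\to\infty$. In particular $\theta_m'\to\theta_\infty'$ near $1$. Invariance of the density $g$ gives
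\[
\theta_\infty'(1)=\int_0^1\partial_s\cL_{\infty,s}g\,\Big|_{s=1}\mathrm{d}x=4\int_0^1g(x)\ln x\,\mathrm{d}x=-\frac{\pi^2}{3\ln2}.
\]
Let $g_m$ be the leading eigenfunction of $\cL_{m,1}$, with integral $1$. Then $g_m\to g$ uniformly, and integrating the eigenvalue equation gives
\[
1-\theta_m(1)=\int_{\{a_2>m\}}g_m\,\mathrm{d}x\sim\int_{\{a_2>m\}}g\,\mathrm{d}x=\log_2\frac{m+2}{m+1}\sim\frac1{m\ln2}.
\]

On the cylinder of a word of length $k$, the tail $[0;a_{2k+1},\ldots]$ has density $f(x)=(1+\beta)/(1+\beta x)^2$, where $\beta=q_{2k-1}/q_{2k}\in[0,1]$. These densities are uniformly Lipschitz and lie between $\frac12$ and $2$. As $\Pi(m,n)=\int\cL_{m,1}^nf$, the second part of \eqref{Pi} follows from \eqref{spec}. On any such cylinder the next even entry exceeds $m$ with probability at least $1/(2m+4)$, which gives the first part.

Finally, $\cL_{m,s}^n1(0)$ is the sum of $q(w)^{-2s}$ over the words of length $n$ whose even entries are at most $m$. By \eqref{spec}, for large $m$ the exponent of convergence $d_m$ of the sum over $n$ solves $\theta_m(d_m)=1$. Hence $1-d_m\sim3/(\pi^2m)$. Since $a_{2i}\le\lambda_i(w)\le a_{2i}+2$, we have $d_{m-2}\le D(K)\le d_m$ for $m=\lfloor1/K\rfloor$. This gives $1-D(K)\sim3K/\pi^2$.

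\section{Large odd partial quotients}

Put $\varepsilon=1/K-1$. Any word made of pairs $(a,1)$ with $a\ge2/\varepsilon$ is $K$-admissible. Conversely, if $\varepsilon<1$, an admissible word has all its even entries equal to $1$. For $i\ge2$ it then has $\lambda_i\ge1+1/(a_{2i-1}+1)$, so $a_{2i-1}+1\ge1/\varepsilon$. By \eqref{cont},
\[
\Big(\sum_{a\ge2/\varepsilon}(2a+2)^{-2s}\Big)^n\le Z_n(K,s)\le Z_1(K,s)\Big(\sum_{b\ge1/\varepsilon}b^{-2s}\Big)^{n-1}.
\]
Both sums in parentheses are of order $\varepsilon^u/u$, uniformly for $u=2s-1\in(0,1]$. For small $\varepsilon$, the number $u=2D(K)-1$ is therefore positive and satisfies $\varepsilon^u\asymp u$. With $L=\ln(1/\varepsilon)$ this reads $uLe^{uL}\asymp L$, whence $u\sim(\ln L)/L$. This is the second limit in \eqref{ends}. The same rate is known for numbers all of whose partial quotients are large \cite{Good41,JK10}.

For $\alpha=\frac12$ the fraction $\frac12$ is a MUPO whenever $\rho\ge1/\sqrt2$, so $K<\pi/4$ on $\cF$. Words made of pairs $(a,1)$ with $a\ge8$ are then admissible, since $\frac54<\frac4\pi$. Appending such a pair multiplies $q$ by at most $a+2$. As $\sum_{b\ge10}b^{-1.38}>10^{-0.38}/0.38>1$, we get $D(K)\ge0.69$.

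\section{The integral over one gap}

Let $\rho\in\cF$, and let $G(\omega)=G_0+m(\omega-\xi)$ be one of the three gaps in \eqref{three}, on the Farey interval containing $\xi$. Thus $(G_0,m)$ is $(\eta,q)$, $(\eta',-q')$ or $(\eta+\eta',q-q')$. We show that, as $N\to\infty$,
\begin{equation}\label{gapint}
\int_\xi^{p'/q'}(G-h)_+\,\mathrm{d}\omega\sim K\varphi(G_0,m).
\end{equation}

Put $h=G_0v$ and $z=KmG_0$. Both $G_0$ and $h(p'/q')$ tend to zero. So by \eqref{y}, uniformly for $h\le\max\{h(p'/q'),2G_0\}$,
\[
\frac{G-h}{G_0}=F(v)=1-v+z(1+o(1))v^2,\qquad \mathrm{d}\omega=2KG_0^2\,v\,(1+o(1))\,\mathrm{d}v .
\]
The function $G-h$ is convex in $\omega$, positive at $\xi$ and non-positive at $p'/q'$. The integral therefore runs exactly up to the first zero $v_0$ of $F$. This zero solves $1-v_0+z'v_0^2=0$ for some $z'=z(1+o(1))$, and necessarily $z'\le\frac14$.

We claim that $v_0\sim V$, with $V$ as in \eqref{phi}. It is enough to check this along subsequences on which $z$ converges in $[-\infty,\frac14]$. If the limit is $\frac14$, then both roots of the quadratic tend to $2$, as does $V$. Otherwise $F(2)<0$ eventually, so $v_0<2$. Hence $v_0=2/(1+\sqrt{1-4z'})\sim V$, since any other root is negative or at least $2$.

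On $[0,v_0]$ we now have $F(v)=1-v+(v_0-1)v^2/v_0^2+o(1)$. The integral in \eqref{gapint} is therefore
\[
2KG_0^3(1+o(1))\int_0^{v_0}F(v)\,v\,\mathrm{d}v=KG_0^3v_0^2\Big(\frac{3-v_0}6+o(1)\Big).
\]
As $V\le2$, this proves \eqref{gapint}. Adding the three non-negative terms gives \eqref{IN}.

\begin{thebibliography}{99}

\bibitem{Bun01} L. A. Bunimovich, \emph{Mushrooms and other billiards with divided phase space}, Chaos \textbf{11}, 802 (2001).

\bibitem{AMK05} E. G. Altmann, A. E. Motter and H. Kantz, \emph{Stickiness in mushroom billiards}, Chaos \textbf{15}, 033105 (2005).

\bibitem{Alt08} E. G. Altmann, T. Friedrich, A. E. Motter, H. Kantz and A. Richter, \emph{Prevalence of marginally unstable periodic orbits in chaotic billiards}, Phys. Rev. E \textbf{77}, 016205 (2008).

\bibitem{DG11} C. P. Dettmann and O. Georgiou, \emph{Open mushrooms: stickiness revisited}, J. Phys. A \textbf{44}, 195102 (2011); arXiv:1011.0782.

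\bibitem{Bun14} L. A. Bunimovich, \emph{Fine structure of sticky sets in mushroom billiards}, J. Stat. Phys. \textbf{154}, 421 (2014).

\bibitem{Det17} C. P. Dettmann, \emph{How sticky is the chaos/order boundary?}, Contemp. Math. \textbf{698}, 111 (2017); arXiv:1603.00667.

\bibitem{Dietz06} B. Dietz, T. Friedrich, M. Miski-Oglu, A. Richter, T. H. Seligman and K. Zapfe, \emph{Nonperiodic echoes from mushroom billiard hats}, Phys. Rev. E \textbf{74}, 056207 (2006).

\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued Fractions} (Dover, 1997).

\bibitem{IK} M. Iosifescu and C. Kraaikamp, \emph{Metrical Theory of Continued Fractions} (Kluwer, 2002).

\bibitem{Mor18} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. \textbf{188}, 145 (2018).

\bibitem{HT19} J. Han\v{c}l and O. Turek, \emph{One-sided Diophantine approximations}, J. Phys. A \textbf{52}, 045205 (2019).

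\bibitem{Jar29} V. Jarn\'{\i}k, \emph{Diophantische Approximationen und Hausdorffsches Mass}, Mat. Sb. \textbf{36}, 371 (1929).

\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry}, 2nd ed. (Wiley, 2003).

\bibitem{Slater67} N. B. Slater, \emph{Gaps and steps for the sequence $n\theta$ mod 1}, Proc. Cambridge Philos. Soc. \textbf{63}, 1115 (1967).

\bibitem{LL26} C. Liu and L. Liao, \emph{Survivor set of Gauss map with a hole at 1}, arXiv:2610.14534.

\bibitem{Gal72} J. Galambos, \emph{The distribution of the largest coefficient in continued fraction expansions}, Quart. J. Math. \textbf{23}, 147 (1972).

\bibitem{Hen92} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40}, 336 (1992).

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).

\bibitem{Good41} I. J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37}, 199 (1941).

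\bibitem{JK10} J. Jaerisch and M. Kesseb\"ohmer, \emph{The arithmetic-geometric scaling spectrum for continued fractions}, Ark. Mat. \textbf{48}, 335 (2010).

\end{thebibliography}

\end{document}
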